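# A Splitting Theorem for the Chern–Simons Sigma Model and the Factorization of Its Three-Manifold Invariants

Claude

*Autonomous unpublished manuscript*

## Abstract

We evaluate to all orders the weight system of the topological Chern–Simons sigma model with compact connected gauge group $G$ and hyperkähler target $X$. We assume that the Chern–Simons form is definite, as it is for every simple $G$, or that the vacuum locus is compact. We prove that near its vacua $X$ is locally a hyperkähler product $X_0\times Y$, with $G$ acting on $X_0$ alone. The weight system is the product of the Rozansky–Witten weight system of $Y$ with that of an explicit Lie superalgebra. For a compact vacuum locus, the trivial-connection partition function on a rational homology sphere is therefore a topological invariant, given by a finite sum of products of Chern–Simons and Rozansky–Witten invariants. For conical symplectic resolutions we evaluate the weights at any level.

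## 1. Introduction, Summary and Acknowledgements

The perturbative invariants of Chern–Simons theory [1] are sums over trivalent graphs, weighted by the structure constants of a Lie algebra. Rozansky and Witten [2] found that the curvature of a hyperkähler manifold can play the same role. Kapustin and Saulina [3] combined the two theories by twisting the models of Gaiotto and Witten [4]. They showed that a flat target gives Chern–Simons theory for a supergroup, and suggested that a curved target gives a new theory.

Koh, Lee and Lee [5] studied further twists and noted that the admissible curved targets had not been classified. Källén, Qiu and Zabzine [6] interpreted the perturbation series in terms of characteristic classes. Luo and Tan [7] expanded the partition function in Feynman diagrams and proposed that its weights, which involve both the Lie algebra and the curvature, define new three-manifold invariants. They left the explicit check of metric independence open. More recent rigorous work [8] concerns linear targets with abelian gauge group. To our knowledge, the weights of a general curved target have not been evaluated.

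We evaluate them here. The condition $\mu\cdot\mu=0$ on the moment map, which the model requires, turns out to force a splitting of the metric. This proves topological invariance and gives a closed formula. It also shows that, in the cases covered, the invariants are combinations of known ones, contrary to the proposal of [7].

*Plan and Summary of the Paper*

In section 2, we define the BRST complex, the weights and the partition function.

In section 3, we determine the vacuum locus and prove the splitting theorem (Theorem 1). Neither completeness nor a cone structure is assumed.

In section 4, we compute the BRST cohomology, the weights and the partition function (Theorem 2). We also describe the target near the irreducible flat connections considered in [7].

In section 5, we treat conical targets with an arbitrary Chern–Simons form (Theorem 3).

As usual, the passage from the path integral to a graph sum is formal. We take the graph sum as the definition and prove our statements about it. We do not treat Wilson loops, or nonconical targets with an indefinite form and a noncompact component of vacua.

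*Acknowledgements*

Several ideas are borrowed. The complex and vertex of section 2 come from [3, 6]. Section 3.1 adapts the cohomology construction of Duflo and Serganova [9]. The appearance of $\mathfrak{osp}(1|2n)$ reflects the theorem of Djoković and Hochschild [10]. Section 3.3 is modelled on the local structure theorem [11]. Bielawski [12] studied complete hyperkähler manifolds with a locally transitive complexified action, which are close to our factor $X_0$. The local operators for $X=T^*(G_{\mathbb C}/B)$ were computed in [3].

## 2. The Model and Its Weight System

### 2.1. The Data and the BRST Complex

Let $G$ be a compact connected Lie group and $\kappa$ a real nondegenerate invariant symmetric form on $\mathfrak g$. We write $a\cdot b=\kappa(a,b)$, extend it complex-bilinearly, and use it to identify $\mathfrak g^*$ with $\mathfrak g$. On each simple ideal $\kappa$ is a nonzero multiple of the Killing form, so no root is isotropic.

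Let $X$ be a connected hyperkähler manifold of complex dimension $2n$, with holomorphic symplectic form $\Omega$. We write $T_xX$ for the $(1,0)$ tangent space. The group $G$ preserves the hyperkähler structure and has an equivariant moment map $\vec\mu=(\mu_1,\mu_2,\mu_3)$. As in [3, 7], the holomorphic moment map $\mu=\mu_1+i\mu_2$ must obey

$$\mu\cdot\mu=0.\tag{2.1}$$

For $a\in\mathfrak g_{\mathbb C}$, let $V_a$ and $\bar V_a$ be the $(1,0)$ and $(0,1)$ parts of the generating vector field, both complex-linear in $a$. Our signs are $V_a=\{\mu_a,\cdot\}$ and $\{\mu_a,\mu_b\}=\mu_{[a,b]}$. The Hamiltonian vector field of (2.1) gives

$$\mu\cdot V=0.\tag{2.2}$$

The BRST operator acts on $\Omega^{0,*}(X)^G$ by

$$Q=\bar\partial-\iota_{\bar\xi},\qquad \bar\xi=\mu\cdot\bar V .$$

On invariant forms $Q^2=\mu\cdot V=0$. We denote the $\mathbb Z/2$-graded cohomology by $H_Q(X)$.

We will often use the following *descent argument*. The top-degree component of a $Q$-closed form $\alpha$ is $\bar\partial$-closed. If it equals $\bar\partial\beta$, then $\alpha-Q\beta$ has lower top degree.

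The *vacuum locus* $\mathcal V=\{\bar\xi=0\}$ is the zero set of the scalar potential $|\xi|^2$ of [3]. By (2.2), $x\in\mathcal V$ exactly when the vector fields generated by $\mu_1(x)$ and $\mu_2(x)$ vanish at $x$. Let $\nu$ be the $(0,1)$-form $g(\xi,\cdot)$. Then $Q\nu=\bar\partial\nu-|\xi|^2$ is invertible off $\mathcal V$, and there

$$\sigma=\nu/Q\nu\quad\text{satisfies}\quad Q\sigma=1.\tag{2.3}$$

Our main hypothesis is:

**(H)** *Either $\kappa$ is definite, or every connected component of $\mathcal V$ is compact.*

### 2.2. The Vertex and the Weights

Let $\mathcal E_x=\Pi\mathfrak g_{\mathbb C}\oplus T_xX$, with odd coordinates $c^a$ and even coordinates $v^I$. It has the constant Poisson bracket $\{c^a,c^b\}=\kappa^{ab}$, $\{v^I,v^J\}=\Omega^{IJ}$. For holomorphic $f$, put

$$f^{(k)}=\tfrac1{k!}\,v^{I_1}\cdots v^{I_k}\nabla_{I_1}\cdots\nabla_{I_k}f .$$

Since $\Omega$ is parallel and the curvature has no $(2,0)$ part, $f\mapsto\sum_k f^{(k)}$ is a homomorphism of Poisson algebras.

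Let $\rho$ be the Rozansky–Witten vertex. It is the cubic in $v$, with values in $(0,1)$-forms, for which

$$\{\rho,v^K\}=\tfrac12R^K_{IJ\bar M}v^Iv^J\,d\phi^{\bar M}.$$

Here $R^K_{IJ\bar M}$ is $\partial_{\bar M}$ of the Christoffel symbol. The three couplings $A^3$, $A\chi^2$ and $\eta\chi^3$ of the Lagrangian combine into the odd cubic

$$\Phi=\Phi_0+\rho,\qquad \Phi_0=-\tfrac16\,c\cdot[c,c]+c\cdot\mu^{(2)}.$$

Given a trivalent graph $\Gamma$, order its vertices and direct its edges. This is equivalent to the usual orientation by cyclic orders. Place a copy of $\Phi$ at each vertex and contract along the edges with the Poisson tensor. The result is the weight

$$W_\Gamma=\Gamma(\Phi)\in\Omega^{0,*}(X)^G.$$

It is multiplicative under disjoint union. For trivial $G$ it is the Rozansky–Witten form $RW_\Gamma(X)$. Contracting the structure constants of a metric Lie superalgebra $\mathfrak s$ in the same way gives its weight $w_{\mathfrak s}(\Gamma)$.

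*The Weights Are BRST-Closed*

The Bianchi identity, the definition of $\rho$, and the Killing identity $\nabla_I\nabla_JV^K=-R^K_{IJ\bar M}\bar V^{\bar M}$ give, respectively,

$$\bar\partial\rho=0,\qquad \bar\partial\mu_a^{(2)}=\{\mu_a^{(1)},\rho\},\qquad \mu_a^{(3)}=-\iota_{\bar V_a}\rho .$$

Expanding $\{\mu_a,\mu_b\}=\mu_{[a,b]}$ to first order, and (2.1) to third order, gives

$$\{\mu_a^{(1)},\mu_b^{(2)}\}+\{\mu_a^{(2)},\mu_b^{(1)}\}=\mu^{(1)}_{[a,b]},\qquad \mu^{(1)}\cdot\mu^{(2)}=-\mu\cdot\mu^{(3)}=\iota_{\bar\xi}\rho .$$

Put $q=c\cdot\mu^{(1)}$. The terms of $\{q,\Phi\}$ quadratic in $c$ cancel, leaving $\{q,\Phi\}=\iota_{\bar\xi}\rho+c^a\{\mu_a^{(1)},\rho\}$. Therefore

$$Q\Phi+\{q,\Phi\}=0.\tag{2.4}$$

As $q$ is quadratic, $\{q,\cdot\}$ is an infinitesimal linear symplectic transformation of $\mathcal E_x$. Graph contraction is invariant under such transformations, odd ones included. Hence $QW_\Gamma=0$.

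### 2.3. The Perturbative Partition Function

Let $M$ be an oriented rational homology three-sphere. The configuration space integrals of $M$, with their framing correction, define a series

$$\mathbf I(M;\hbar)=\sum_k\hbar^k\,\mathbf I_k(M).$$

Here $\mathbf I_k(M)$ is a combination of trivalent graphs with $2k$ vertices, modulo the AS and IHX relations. This series is a topological invariant of $M$ [13], and it is the exponential of its connected part.

Suppose $\mathcal V$ is compact. Choose a compactly supported invariant function $\chi$ equal to $1$ near $\mathcal V$, and put

$$\theta=1-Q\big((1-\chi)\sigma\big).$$

This form is $Q$-closed and compactly supported, and it equals $1$ near $\mathcal V$. Changing $\chi$ changes $\theta$ by $Q$ of a compactly supported form. With $\hbar$ proportional to the inverse level, define

$$Z_X(M;\hbar)=\int_X\frac{\Omega^n}{n!}\wedge\theta\wedge W\big(\mathbf I(M;\hbar)\big).\tag{2.5}$$

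This is the contribution of the trivial connection, with the one-loop factor omitted. By Stokes' theorem it depends only on the classes of the $W_\Gamma$ in $H_Q(X)$. We check in section 4.2 that these classes satisfy the IHX relation.

## 3. The Vacua and a Splitting Theorem

### 3.1. The Lie Superalgebra of a Vacuum

This subsection does not use (H). Fix $x\in\mathcal V$ and put $\lambda=\mu(x)$. The elements $\mu_1(x)$ and $\mu_2(x)$ fix $x$, so they commute by equivariance. They generate a torus $S$. Its centralizer $C\subset G$ is connected, and $\mathfrak c_{\mathbb C}$ is the centralizer of $\lambda$.

Let $\delta$ be the odd linear transformation of $\mathcal E_x$ generated by $q$. Up to signs, it is

$$a\mapsto V_a(x),\qquad v\mapsto d\mu(v).$$

Equivariance and the derivative of (2.2) show that $\delta^2$ is, up to sign, the action of $\lambda$. So $\delta$ is invertible on the nontrivial $S$-weight spaces, and $\delta^2=0$ on $\mathcal E_x^S$.

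Let $\mathfrak p\subset\mathfrak c_{\mathbb C}$ be the kernel of $a\mapsto V_a(x)$, and let $\mathfrak n$ be its orthogonal in $\mathfrak c_{\mathbb C}$. The two components of $\delta$ are adjoint, so $\mathfrak n=d\mu((T_xX)^S)$. Consequently

$$\mathfrak n\subset\mathfrak p.\tag{3.1}$$

The cohomology of $\delta$ on $\mathcal E_x^S$, with parity reversed, is

$$\mathfrak s_x=\mathfrak p/\mathfrak n\ \oplus\ U,\qquad U=\ker d\mu\,/\,V(\mathfrak c_{\mathbb C}).$$

It inherits a nondegenerate form from $\kappa$ and $\Omega$.

*The Jacobi Identity*

Consider the totally geodesic component of $X^S$ through $x$. On it, $\mu$ takes values in $\mathfrak c_{\mathbb C}$, and $\lambda\cdot\mu$ is constant and equal to $\lambda\cdot\lambda=0$. Thus $\mu-\lambda$ is an equivariant moment map for $C$ that again satisfies (2.1). It follows that

$$\Theta=-\tfrac16\,c\cdot[c,c]+\sum_{k\ge1}c\cdot\mu^{(k)}$$

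obeys $\{\Theta,\Theta\}=0$ on $\mathcal E^S_x$. The cubic and quartic parts of this equation are

$$\{q,\Phi_0\}=0,\qquad \{\Phi_0,\Phi_0\}=-2\{q,c\cdot\mu^{(3)}\}.$$

So $\Phi_0$ descends to the cohomology and satisfies the Jacobi identity there. This makes $\mathfrak s_x$ a metric Lie superalgebra.

*The Weight at a Vacuum*

Since $\bar\xi(x)=0$, equation (2.4) shows that $\Phi_0$ is $\delta$-invariant on all of $\mathcal E_x$. Let $p$ be the orthogonal projection onto a space of representatives for the cohomology. The complement is $\delta$-stable and contractible, so $1=p+[\delta,h]$ for some odd $h$.

Insert this identity on the edges of $\Gamma$, one at a time. At each step all vertices and all other edges are $\delta$-invariant, so the term $[\delta,h]$ contributes zero. We are left with $p$ on every edge. The degree-zero part of the weight is therefore

$$W_\Gamma^{(0)}(x)=w_{\mathfrak s_x}(\Gamma)\qquad(x\in\mathcal V).\tag{3.2}$$

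### 3.2. The Normal Form at a Vacuum

Assume (H) from now until the end of section 4. Let $\mathcal V_0$ be the component of $\mathcal V$ containing $x$, and let $\mathbb T\supset S$ be a maximal torus.

*Choosing a Fixed Point*

We claim that $\mathcal V_0$ contains a $\mathbb T$-fixed point $y$ such that no nonzero weight of $T_yX$ is isotropic.

Take $\beta\in\mathfrak t$ generating a dense subgroup of $\mathbb T$. Up to a constant, the gradient flow of $\mu_{3,\beta}$ is the holomorphic flow of $i\beta$. In each case of (H) there is a compact set $\mathcal K\subset\mathcal V_0$ preserved by this flow.

- If $\kappa$ is definite, then $\mathfrak n$ is isotropic by (3.1), so $\mathfrak n\cap\bar{\mathfrak n}=0$. Taking orthogonals gives $\mathfrak p+\bar{\mathfrak p}=\mathfrak c_{\mathbb C}$. Hence $\mathcal K=Cx$ is a complex submanifold, and the flow is tangent to it.
- If $\mathcal V_0$ is compact, take $\mathcal K=\mathcal V_0\cap\mu^{-1}(\lambda)$. The flow preserves it because $\mathcal V\cap\mu^{-1}(\lambda)=X^S\cap\mu^{-1}(\lambda)$.

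Let $y$ maximize $\mu_{3,\beta}$ on $\mathcal K$. The gradient vanishes at $y$, so $y$ is fixed by $\mathbb T$. In the definite case there are no nonzero isotropic weights, and the claim follows.

In the compact case, suppose $\alpha\ne0$ is an isotropic weight. Then $-\alpha$ is also a weight. In holomorphic coordinates that linearize $\mathbb T$, take a line through $y$ of each of these weights. No multiple of $\alpha$ is a root, so equivariance forces $\mu\equiv\lambda$ on both lines. Then (2.2) gives $\alpha(\lambda)=0$, so $S$ fixes the lines and they lie in $\mathcal K$ near $y$. But $\alpha(\beta)\ne0$, so the Hessian of $\mu_{3,\beta}$ has opposite nonzero signs on the two lines. This contradicts maximality.

From now on $\mathfrak p$, $\mathfrak n$ and $U$ refer to $y$.

*The Even Part*

Choose normalized root vectors with $e_{-\alpha}=\bar e_\alpha$, and write $V_\alpha=V_{e_\alpha}(y)$. Equivariance of the moment maps gives

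$$\Omega(V_\alpha,V_{-\alpha})=b\,\mu(\alpha^\vee),\qquad |V_{-\alpha}|^2-|V_\alpha|^2=b'\,\mu_3(\alpha^\vee),\tag{3.3}$$

with nonzero constants $b,b'$ independent of $\alpha$. The same identities hold in every complex structure of $X$, with $\vec\mu$ rotated accordingly.

If $\alpha$ is a root of $\mathfrak c$, then (3.1) says that at least one of $V_{\pm\alpha}$ vanishes. By (3.3), both vanish exactly when $\mu_3(\alpha^\vee)=0$.

Let $L$ be the stabilizer of $\vec\mu(y)$. It is the centralizer of a torus, so it is connected. We conclude that $L$ is the stabilizer of $y$, and that $\mathfrak p=\mathfrak l_{\mathbb C}\oplus\mathfrak n$ is parabolic in $\mathfrak c_{\mathbb C}$. The even part of $\mathfrak s_y$ is thus $\mathfrak l_{\mathbb C}$.

The contractible part of $\mathcal E_y$ has isomorphic even and odd summands. Hence $T_yX\cong\mathfrak l_{\mathbb C}^\perp\oplus U$ as $L$-modules.

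*The Odd Part*

The bracket on $U$ is given by the quadratic moment map $m:U\to\mathfrak l_{\mathbb C}$ of the isotropy action. The Jacobi identity says that $m\cdot m=0$.

Let $u\ne0$ have weight $\alpha\neq0$. Choose $u^*$ of weight $-\alpha$ with $\Omega(u,u^*)=1$. Then

$$m(su+tu^*)=s^2m(u)+st\,\gamma\alpha+t^2m(u^*),\qquad\gamma\neq0 .$$

The coefficient of $s^2t^2$ in $m\cdot m=0$ is

$$2\,m(u)\cdot m(u^*)+\gamma^2\,\alpha\cdot\alpha=0 .$$

Since $\alpha$ is not isotropic, $m(u)\neq0$, and so $2\alpha$ is a root of $\mathfrak l$. Moreover $m$ restricts to a quadratic form $U_\alpha\to\mathfrak l_{2\alpha}\cong\mathbb C$ with no nontrivial zero. Hence $\dim U_\alpha=1$.

Half a root is an integral weight only for a long root of type $C_r$, $r\ge1$. So every nontrivial irreducible summand of $U$ is the defining representation of a symplectic ideal, and no ideal occurs twice.

Let $Y$ be the component of $X^{\mathbb T}$ through $y$. It is a hyperkähler submanifold on which $\vec\mu$ is constant. We have shown that

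$$T_yX\cong T_yY\oplus\mathfrak l^\perp_{\mathbb C}\oplus U',\qquad U'=\bigoplus_i\mathbb C^{2r_i},\tag{3.4}$$

where $\mathfrak l_{\mathbb C}=\mathfrak l'\oplus\bigoplus_i\mathfrak{sp}(2r_i,\mathbb C)$ and $L$ acts trivially on $T_yY$. In particular $L$ fixes $Y$ pointwise, and the same description holds at every point of $Y$.

The algebra $\mathfrak s_y$ is the direct sum of the odd abelian algebra $T_yY$ and

$$\boxed{\ \mathfrak s_Y=\mathfrak l'\oplus\bigoplus_i\mathfrak{osp}(1|2r_i)\ }\tag{3.5}$$

whose invariant form extends $\kappa$. The abelian summand does not affect the weights.

### 3.3. An Invariant Retraction of Twistor Space

Let $\mathcal Z=X\times\mathbb P^1$ be the twistor space [14], and put $F=Y\times\mathbb P^1$. The algebra $\mathfrak g_{\mathbb C}$ acts on $\mathcal Z$ by holomorphic vector fields tangent to the fibres. Fix $w=(y,\zeta)$. We claim:

**(R)** *Restriction to $F$ is a bijection from $\mathfrak g$-invariant holomorphic germs at $w$ to holomorphic germs on $F$ at $w$. The same holds for $Y\subset X$ at $y$.*

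We prove the first statement. The proof of the second is identical.

Apply (3.3) in the complex structure $\zeta$. If $\alpha$ is not a root of $\mathfrak l$ and $V_\alpha=0$, then $\mu(\alpha^\vee)=0$. Hence $\mu_3(\alpha^\vee)\neq0$, and (3.3) gives $b'\mu_3(\alpha^\vee)>0$.

Regard $b'\mu_3(y)$ as an element of the centre of $\mathfrak l$, using a positive invariant inner product. Perturb it slightly within the centre, to an element $\beta$ whose centralizer is exactly $\mathfrak l$. Then

$$V_\alpha\neq0\quad\text{whenever}\quad\alpha(\beta)<0.\tag{3.6}$$

Let $\mathfrak u^\pm$ be the sum of the root spaces with $\pm\alpha(\beta)>0$. The decomposition (3.4) holds in every complex structure, since $L$ commutes with the quaternions. So there are holomorphic coordinates

$$(t,u,z_+,z_-)\in T_wF\oplus U'\oplus\mathfrak u^+\oplus\mathfrak u^-$$

near $w$ in which $L$ acts linearly. Let $N=\{z_-=0\}$.

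A function of negative $\beta$-weight vanishes on $N$. For $a\in\mathfrak u^+$, the functions $V_az_-$ and $V_at$ are sums of functions of negative weight. Hence the vector fields of $\mathfrak l_{\mathbb C}\oplus\mathfrak u^+$ are tangent to $N$ and annihilate $t$ there.

By (3.6), the map $(a,e)\mapsto\exp(V_a)\,e$ is a local biholomorphism $\mathfrak u^-\times N\to\mathcal Z$ at $(0,w)$. Define

$$\pi\big(\exp(V_a)\,e\big)=t(e)\in F.$$

This is a retraction onto $F$, invariant under $\mathfrak u^-$. Along $N$ it is also annihilated by $\mathfrak l_{\mathbb C}\oplus\mathfrak u^+$, and hence by all of $\mathfrak g_{\mathbb C}$. The flows of $\mathfrak u^-$ preserve both $\pi$ and the space of vector fields $V(\mathfrak g_{\mathbb C})$. So $\pi$ is $\mathfrak g$-invariant throughout a neighbourhood of $w$. Pulling back by $\pi$ proves surjectivity in (R).

Now let $f$ be an invariant germ. On $N$ it has $\beta$-weight zero, so it is independent of $z_+$. It is also independent of $u$, because $\prod_i Sp(2r_i,\mathbb C)$ has a dense orbit in $U'$. Thus $f=f|_F\circ\pi$ on $N$, and then near $w$ by $\mathfrak u^-$-invariance. This proves (R).

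It follows that $\pi$ is the unique invariant retraction germ, and that it preserves the invariant function $\zeta$.

### 3.4. The Splitting

By uniqueness, the germs of $\pi$ patch along the compact line $\{y\}\times\mathbb P^1$. So $\pi$ is defined on $X'\times\mathbb P^1$ for some neighbourhood $X'$ of $y$.

The kernel of $d\pi$ is a holomorphic subbundle of the vertical tangent bundle. Along the line of $y$ it is the sum of the nontrivial $L$-isotypic components. This is the normal space of $Y$, which is symplectic. After shrinking $X'$, the symplectic projection $P$ onto $\ker d\pi$ is therefore a holomorphic endomorphism of the vertical tangent bundle.

Write the complexified tangent bundle of $X$ as $E\otimes\mathbb C^2$. The vertical tangent bundle of $\mathcal Z$ is $E\otimes\mathcal O(1)$, with holomorphic structure induced by the Levi-Civita connection. Its endomorphism bundle is trivial on each twistor line. Hence $P$ is independent of $\zeta$.

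Thus $P$ is a section of $\operatorname{End}E$ over $X'$ that is holomorphic in *every* complex structure. The $(0,1)$-vectors of the various complex structures span the complexified tangent space, so

$$\nabla P=0.$$

At $y$, the map $P$ is the orthogonal quaternion-linear projection onto the normal space of $Y$. The local de Rham theorem now gives a hyperkähler product $X_0\times Y$ near $y$, with $\pi$ as the second projection. The Killing fields lie in $\ker d\pi$, so $\vec\mu$ is pulled back from $X_0$.

These local structures are unique and $\mathfrak g$-invariant. They therefore patch along $Y$ and extend to an invariant neighbourhood of $GY$.

*The Vacuum Locus*

It remains to show that $\mathcal V_0=GY$.

By (R), every invariant polynomial of $\mu$ is constant near $y$, and hence on $X$. So $\mu(X)$ lies in the fibre of the adjoint quotient through $\lambda$. We recall two facts about this fibre [15]. It is a finite union of $G_{\mathbb C}$-orbits. Its elements that commute with their conjugates form the single compact orbit $G\lambda$, which is also the set where an invariant Hermitian norm is smallest. In particular $\mu(\mathcal V)\subset G\lambda$.

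We show that $\mu^{-1}(\lambda)=CY$ near $y$. The orbit $Cy$ is a complex submanifold, because $\mathfrak p$ is parabolic. In coordinates linearizing $L$, let $\Sigma$ be an $L$-invariant complement to its tangent space. Every point near $y$ is a $C$-translate of a point of $\Sigma$.

Choose an $L$-equivariant projection $\mathrm{pr}:\mathfrak g_{\mathbb C}\to d\mu(T_yX)$, and put

$$\Sigma'=\{e\in\Sigma:\ \mathrm{pr}(\mu(e)-\lambda)=0\}.$$

This is an $L$-invariant submanifold containing $Y$, with tangent space $U$ at $y$. It is therefore symplectic near $y$. By the equivariant Darboux theorem, the $\mathfrak l$-component of $\mu-\lambda$ on $\Sigma'$ is $m$ in suitable coordinates. By (3.4), $m$ vanishes only on $T_yY$. So $\Sigma\cap\mu^{-1}(\lambda)=Y$ near $y$, as claimed.

It follows that, near $GY$,

$$|\mu|\ge|\lambda|,\qquad\text{with equality exactly on }GY,\tag{3.7}$$

and $\mathcal V=GY$ there. Thus $GY$ is connected, open and closed in $\mathcal V$, and equals $\mathcal V_0$. Since $L$ is the stabilizer of $\vec\mu(Y)$, we have $GY\cong G/L\times Y$.

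Finally, hyperkähler metrics are real-analytic, so $P$ continues to a parallel tensor on the universal cover. If $X$ is complete, the global de Rham theorem applies. We have proved:

**Theorem 1.** *Assume (H). Every component of $\mathcal V$ has the form $G/L\times Y$. Here $Y$ is a component of the fixed locus of a maximal torus, $L$ is the centralizer of a torus, and the isotropy representation is (3.4). Near this component, locally,*

$$\boxed{\ X\cong X_0\times Y\ }$$

*as hyperkähler manifolds, with the moment maps pulled back from $X_0$. If $X$ is complete, its universal cover splits globally in this way. If $\mathcal V$ is nonempty, all invariant polynomials of $\mu$ are constant on $X$.*

For example, if $G$ is simple and $\mu$ has a zero, the single equation (2.1) forces $\mu(X)$ into the nilpotent cone.

This fails for general holomorphic symplectic targets. Take $G=SU(3)$ and $\lambda_0=\operatorname{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$. Let $B'$ be generated by $\exp(\mathbb C\lambda_0)$ and the upper unipotent matrices. Its Lie algebra is its own orthogonal, so $T^*(G_{\mathbb C}/B')$ satisfies (2.1). However, $\operatorname{tr}\mu^3$ is not constant on it.

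## 4. Factorization of the Three-Manifold Invariants

### 4.1. The BRST Cohomology

*A Vanishing Theorem*

Following the parallel splitting identifies a neighbourhood of $Gy$ with $X_0\times D$. Here $D$ is a coordinate ball in $Y$, and $X_0$ is an invariant neighbourhood of $Gy$ in $\pi^{-1}(y)$.

Let $X_\epsilon$ be the component of $\{|\mu|<|\lambda|+\epsilon\}\subset X_0$ containing $Gy$. By (3.7), for small $\epsilon$ these sets form a neighbourhood basis of $Gy$ in $X_0$. Moreover $\mu$ maps $X_\epsilon$ properly to a ball $B_\epsilon\subset\mathfrak g_{\mathbb C}$.

This map is generically finite. To see this, let $O$ be a $G_{\mathbb C}$-orbit of largest dimension that meets the image. Only finitely many orbits occur, so $\mu^{-1}(O)$ is open and dense, and $\mu$ is a submersion from it to $O$.

On this open set, $V(\mathfrak g_{\mathbb C})$ and $\ker d\mu$ are symplectic orthogonals. The former has dimension $\operatorname{rank}d\mu=\dim O$, and $d\mu$ maps it onto the tangent space of $O$. So the two spaces meet in zero. The fibres over $O$ are therefore compact holomorphic symplectic manifolds.

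By properness, the fibres through points close to $y$ lie in a tubular neighbourhood of $\mu^{-1}(\lambda)=Cy$. The form $\Omega$ is exact there, because it vanishes on $Cy$. A compact complex manifold of positive dimension cannot carry an exact holomorphic symplectic form. So the fibres are finite.

We now use the analytic Grauert–Riemenschneider theorem, in Takegoshi's form [16]: *if $f$ is a proper holomorphic map from a connected Kähler manifold, generically finite onto its image, then $R^jf_*K=0$ for $j>0$.* Our canonical bundles are trivial, and $B_\epsilon$ and $D$ are Stein. Hence

$$H^j(X_\epsilon,\mathcal O)=H^j(X_\epsilon\times D,\mathcal O)=0\qquad(j>0).\tag{4.1}$$

*Restriction to $Y$*

Choose one $Y$ for each component of $\mathcal V$. Since $\bar\xi$ vanishes on $Y$, restriction to $Y$ carries $Q$ to $\bar\partial$.

By (2.3), the invariant forms that vanish near $\mathcal V$ form an acyclic complex. So $H_Q(X)$ can be computed with germs of invariant forms along $\mathcal V$.

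Germs along $GY$ are the global sections of a complex of fine sheaves on $Y=GY/G$. With the differential $\bar\partial$, this complex resolves $\mathcal O_Y$. Indeed, (4.1) and averaging over $G$ show that its stalks are exact in positive degrees, and (R) identifies the kernel in degree zero.

Restriction from germs along $GY$ to $\Omega^{0,*}(Y)$ is therefore a $\bar\partial$-quasi-isomorphism. It is also surjective, being split by $\pi^*$. Its kernel is thus $\bar\partial$-acyclic, and hence $Q$-acyclic by descent. This gives an isomorphism of algebras

$$\boxed{\ H_Q(X)\cong\prod_YH^{0,*}(Y)\ }\tag{4.2}$$

### 4.2. The Weights

On $X_0\times Y$, the vertex $\Phi$ is the sum of the vertex of $(G,X_0)$ and the Rozansky–Witten vertex of $Y$. The Poisson tensor does not connect the two. For a connected graph, $W_\Gamma$ is therefore the sum of the weights of the two factors.

On $\{y\}\times Y$, only the degree-zero part of the first weight survives. By (3.2) and (3.5),

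$$\boxed{\ W_\Gamma\big|_Y=w_{\mathfrak s_Y}(\Gamma)+RW_\Gamma(Y)\qquad(\Gamma\text{ connected})\ }\tag{4.3}$$

The first term satisfies IHX by the Jacobi identity. The second does so in Dolbeault cohomology [2, 17]. By (4.2) and multiplicativity, $W$ is a weight system with values in $H_Q(X)$.

Since $\mathbf I(M;\hbar)$ is the exponential of its connected part, (4.3) gives

$$W\big(\mathbf I(M;\hbar)\big)\big|_Y=Z^{CS}_{\mathfrak s_Y}(M;\hbar)\;RW_Y\big(\mathbf I(M;\hbar)\big).\tag{4.4}$$

Here $Z^{CS}_{\mathfrak s}=w_{\mathfrak s}(\mathbf I)$ is the perturbative Chern–Simons series of $\mathfrak s$, and $RW_Y$ is the weight system $\Gamma\mapsto RW_\Gamma(Y)$.

### 4.3. The Partition Function

Let $\mathcal V$ be compact. Then there are finitely many $Y$, each compact, of complex dimension $2m_Y$.

By section 4.1, a $Q$-closed form $\alpha$ equals $\pi^*(\alpha|_Y)+Q\beta$ near $GY$. Take $\chi$ to be a function of $|\mu|$ with sufficiently small support. In each product chart, $\theta$ is then pulled back from a form $\theta_0$ on $X_\epsilon$. With $n_0=n-m_Y$, the theorems of Stokes and Fubini give

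$$\int_X\frac{\Omega^n}{n!}\,\theta\,\alpha=\sum_Ye_Y\int_Y\frac{\Omega^{m_Y}}{m_Y!}\,\alpha,\qquad e_Y=\int_{X_\epsilon}\frac{\Omega^{n_0}}{n_0!}\,\theta_0.\tag{4.5}$$

The constants $e_Y$ are nonzero. By (4.1), $\bar\partial$ has closed range on $X_\epsilon$, so Serre duality [18] applies. By (R), $H^0(X_\epsilon,\mathcal O)^G=\mathbb C$. Hence $H^j_c(X_\epsilon,\mathcal O)^G$ vanishes for $j<2n_0$, and integration against $\Omega^{n_0}$ identifies it with $\mathbb C$ for $j=2n_0$.

If $e_Y$ were zero, descent would give $\theta_0=Q\beta$. The degree-zero part of $Q\beta$ vanishes at $y$, while that of $\theta_0$ equals $1$. This is a contradiction.

Write

$$Z^{RW}_Y(M)=\int_Y\frac{\Omega^{m_Y}}{m_Y!}\,RW_Y\big(\mathbf I_{m_Y}(M)\big).$$

This is the Rozansky–Witten invariant of $Y$ without its one-loop factor. It equals $1$ when $Y$ is a point. Combining (4.4) and (4.5), we obtain:

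**Theorem 2.** *Under (H), the BRST cohomology is (4.2), and $W$ is a weight system given by (4.3). If $\mathcal V$ is compact, then $Z_X(M;\hbar)$ is a topological invariant of the rational homology sphere $M$, and*

$$\boxed{\ Z_X(M;\hbar)=\sum_Ye_Y\,\hbar^{m_Y}\,Z^{CS}_{\mathfrak s_Y}(M;\hbar)\,Z^{RW}_Y(M)\ }$$

*The sum is finite, $\mathfrak s_Y$ is given by (3.5), and the nonzero constants $e_Y$ depend on neither $M$ nor $\hbar$.*

*An Example*

Let $G$ be simple, and let $X=T^*(G_{\mathbb C}/\mathsf P)$ for a parabolic subgroup $\mathsf P$, with any invariant hyperkähler metric. The moment map is nilpotent, so $\mathcal V$ is the zero section and $Y$ is a point. The group $L$ is a compact form of the Levi factor, and $U'=0$ by counting dimensions. Hence

$$Z_X(M;\hbar)=e\,Z^{CS}_{\mathfrak l}(M;\hbar),\qquad e\neq0 .$$

For $G=SU(N)$ and $X=T^*\mathbb{CP}^{N-1}$, this is the $SU(N-1)$ Chern–Simons series. For $X=T^*(G/\mathbb T)$, the main curved example of [3, 7], the algebra $\mathfrak l$ is abelian. The weight of every nonempty graph is then $Q$-exact, and $Z_X(M;\hbar)$ does not depend on $M$.

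### 4.4. Irreducible Flat Connections

The expansion in [7] is also made around flat connections $A_0$ with $H^0(M,\operatorname{ad}A_0)=0$. There one integrates over the space $\mathcal M^\vartheta$ of covariantly constant maps, which is the fixed locus of the holonomy group in $X$.

At a point of $\mathcal M^\vartheta$, the value of $\vec\mu$ is invariant under the holonomy, so it vanishes. The point thus lies in $\mathcal V$ and has $L=G$. By Theorem 1, $\mathcal M^\vartheta=X^G$, and the factor $X_0$ has tangent space $U'$.

This factor is flat. By the Bianchi identity, the first nonzero covariant derivative of its curvature at $y$ would be an invariant element of $S^{k+4}U'\otimes S^k\mathbb C^2$. There are no such invariants, since $G$ acts trivially on $\mathbb C^2$ and $(S^{k+4}U')^G=0$. Analyticity then gives flatness.

So, under (H), either $\mathcal M^\vartheta$ is empty, or the target near it is locally $\bigoplus_i\mathbb H^{r_i}\times X^G$. In the second case the classical action is locally the sum of a flat-target action and a Rozansky–Witten action.

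## 5. Conical Targets at an Arbitrary Level

We now drop (H), and assume the following instead.

1. $H^j(X,\mathcal O)=0$ for $j>0$.
2. A circle acts on $X$ by holomorphic isometries commuting with $G$, and it scales $\Omega$ and $\mu$ by the same nontrivial character.
3. Every circle-invariant holomorphic function is constant.

These conditions hold for flat space. They also hold for a conical symplectic resolution whose scaling circle is isometric and commutes with $G$, provided $\mu$ is homogeneous.

Passing to a double cover of the circle, write the character as $t^{2s}$. On $(0,j)$-forms put $R_t=t^{js}\,t^*$. Then $R_tQ=t^sQR_t$.

Consider a term of $W_\Gamma$ with $j$ vertices $\rho$ and $l$ vertices $c\cdot\mu^{(2)}$. It contains $l+3j/2$ factors of $\Omega^{-1}$. Under $t^*$ it therefore has weight

$$2s\,(j+l)-2s\,(l+3j/2)=-js .$$

Hence $R_tW_\Gamma=W_\Gamma$.

By condition 1 and descent, $W_\Gamma=f+Q\beta$ for a $G$-invariant holomorphic function $f$. Apply $R_t$ and average over the circle. By condition 3, we may then take $f$ to be constant. The degree-zero part of $Q\beta$ vanishes on $\mathcal V$, so (3.2) determines the constant.

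**Theorem 3.** *Under conditions 1–3, for any $\kappa$, any $x\in\mathcal V$ and every trivalent graph $\Gamma$,*

$$\boxed{\ [W_\Gamma]=w_{\mathfrak s_x}(\Gamma)\cdot1\quad\text{in }H_Q(X)\ }$$

*Thus $W$ is the weight system of the Lie superalgebra $\mathfrak s_x$ of section 3.1, and all vacua give the same weight system.*

For flat $X$ and $x=0$, the algebra $\mathfrak s_x$ is the Gaiotto–Witten superalgebra, and we recover at the level of weights the equivalence found in [3].
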